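\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\RR{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\Ro{\mathcal{R}_0}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\vv{\mathbf{v}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Optimal spatial release strategies for the sterile insect technique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sterile insect technique suppresses a population of mosquitoes by flooding it with sterilized males. In this article, we ask where these males should be released to eliminate the population from an isolated region, and how many are needed, in total and per day.
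For the simplified model of Almeida, Duprez, Privat and Vauchelet with diffusion, in a homogeneous habitat of any shape and size, we minimize the total number exactly: the optimal release is unique up to a delay, it is uniform in space, and its cost is explicit.
For the complete model with eggs, males, females and sterile males, in a large heterogeneous habitat, we characterize the regions that a given distribution of releases can clear, by proving matching lower and upper bounds in the sharp interface limit. It follows that the least total number is asymptotically proportional to the total carrying capacity, whereas the least daily production grows only like the linear size of the habitat. If the habitat is homogeneous, convex and centrally symmetric, this production is asymptotic to its minimal width times the unit cost of the cheapest barrier, and slow rolling carpets are asymptotically optimal.
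\end{abstract}

\section{Introduction}

In the sterile insect technique (SIT), males are reared, sterilized and released among a wild population. A female that mates with one of them leaves no offspring, so that sustained releases can drive the population to extinction. For mosquitoes, the main obstacle to using the method on a large scale is the supply of insects: a campaign is limited by the total number of males it can afford, and by the number a factory can deliver each day.

Mathematical models of the SIT are well developed when space is neglected. A compartmental model was introduced in \cite{SBD}, and release schedules are optimized in \cite{BCDV,GS}. Our starting point is the work of Almeida, Duprez, Privat and Vauchelet \cite{ADPV}, who minimize the number of males needed to bring the population under a threshold and describe the optimal schedule for a simplified model. They conclude by pointing out that the best location for the releases is unknown, even in an isolated region.

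Several spatial strategies have been shown to succeed. Barriers are studied in \cite{AEV}, inaccessible areas in \cite{BNV}, and release sites are compared numerically in \cite{EFRV}. The \emph{rolling carpet}, in which the releases occupy a moving band, is analyzed in one dimension in \cite{ALV,LN} and in two dimensions in \cite{ALNV}. These works exhibit releases that suffice. To our knowledge, no spatial SIT strategy has been proved optimal among all releases, exactly or asymptotically.

More is known when the control kills individuals in a scalar equation. The cost of blocking or moving a travelling front is optimized in \cite{ALNP,BCS,BT}. Bressan, Chiri and Salehi \cite{BCS} proposed to replace the parabolic problem, at large scales, by the control of a moving set. They showed that the cost of a moving set can be attained as a limit of parabolic costs, and left open the identification of the $\Gamma$-limit, which requires a lower bound for arbitrary controls. Taking the moving set model as given, Bressan, Marchini and Staicu \cite{BMS} bounded the effort needed to clear an island in terms of an isoperimetric constant and a width.

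In this paper, we add diffusion to the two models of \cite{ADPV} and optimize over all releases in space and time. We obtain three results. First, for the simplified model in a homogeneous habitat, we find the exact minimal number of males and the unique optimal release (Theorem~\ref{th:exact}). Second, for both models in a large heterogeneous habitat, we prove the two halves of the sharp interface limit, including the lower bound (Theorem~\ref{th:sharp}). Third, we deduce the asymptotics of the least total number and bounds on the least daily production, which coincide for homogeneous, convex, centrally symmetric habitats (Theorem~\ref{th:asym}).

The paper is organized as follows. Section~\ref{sec:model} presents the models and their qualitative properties, which are proved in Appendix~\ref{app}. The optimal control problems and the main results are stated in Section~\ref{sec:opt}, and the proofs are given in Section~\ref{sec:proofs}. Section~\ref{sec:comments} contains two complements and describes the limits of our results.

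\section{Mathematical modelling}\label{sec:model}

\subsection{Mosquito life cycle and dispersal}

Let $\Omega\subset\RR^2$ be a bounded connected open set with smooth boundary, and let $K$ be a Lipschitz function on $\overline\Omega$ with $0<K_-\leq K\leq K_+$. For $L\geq1$, the habitat is $\Omega_L=L\Omega$ and its carrying capacity is $K_L(x)=K(x/L)$. The unknowns are the densities $E$ of the aquatic phase, $M$ of wild males, $F$ of fertilized females and $S$ of sterile males (written $M_s$ in \cite{ADPV}). They solve
\begin{equation}\label{S2}\tag{$\mathcal S_2$}
\left\{\begin{aligned}
\partial_tE&=\beta_EF\Big(1-\frac E{K_L}\Big)-(\nu_E+\delta_E)E,\\
\partial_tM-D_M\Delta M&=(1-\nu)\nu_EE-\delta_MM,\\
\partial_tF-D_F\Delta F&=g(E,M,S)-\delta_FF,\qquad g(E,M,S)=\frac{\nu\nu_EEM}{M+\gamma_sS},\\
\partial_tS-D_s\Delta S&=u-\delta_sS.
\end{aligned}\right.
\end{equation}
The habitat is isolated: $M$, $F$ and $S$ satisfy homogeneous Neumann conditions. The control $u(t,x)$ is the release rate. The constants $\beta_E$ and $\nu_E$ are the laying and hatching rates, $\nu\in(0,1)$ is the proportion of females, $\gamma_s$ is the competitiveness of sterile males, and $\delta_E,\delta_M,\delta_F,\delta_s$ are death rates. All these constants and the diffusivities $D_M,D_F,D_s$ are positive. We set $d=\nu_E+\delta_E$ and assume throughout that
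\begin{equation}\label{H}\tag{H}
\Ro:=\frac{\nu\beta_E\nu_E}{\delta_Fd}>1.
\end{equation}

\subsection{The simplified model}

As in \cite{ADPV}, the simplified model takes $E$ and $M$ at local equilibrium with $F$, namely
\[
\mathsf E(F)=\frac{\beta_EF}{\beta_EF/K_L+d},\qquad \mathsf M(F)=\frac{(1-\nu)\nu_E}{\delta_M}\mathsf E(F).
\]
It reads, again with Neumann conditions,
\begin{equation}\label{S1}\tag{$\mathcal S_1$}
\left\{\begin{aligned}
\partial_tF-D_F\Delta F&=g(\mathsf E(F),\mathsf M(F),S)-\delta_FF,\\
\partial_tS-D_s\Delta S&=u-\delta_sS.
\end{aligned}\right.
\end{equation}

\subsection{Mathematical properties of the dynamical systems}\label{sec:prop}

Let $X=(E,M,F)$ for \eqref{S2} and $X=F$ for \eqref{S1}. Inequalities and minima are understood componentwise, and $|X|$ is the maximum norm. Points of space-time are written $z=(t,x)$, $B(z,r)$ is a Euclidean ball of $\RR^3$, and $\mathbf e_0=(1,0,0)$. The equations for $X$ take the form
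\[
\partial_tX-\mathbf D\Delta X=G(X,S;K_L),
\]
with $\mathbf D$ diagonal and $G(0,S;K)=0$. Our solutions satisfy $E\leq K_L$, so we may replace $1-E/K_L$ by its positive part. Then $G$ is cooperative in $X$, nonincreasing in $S$, nondecreasing in $K$, and positively homogeneous of degree one in $(X,S,K)$.

For $K=1$ and $S=0$, the positive equilibrium $\bar X$ is given by
\[
\bar E=1-\frac1{\Ro},\qquad \bar M=\frac{(1-\nu)\nu_E}{\delta_M}\bar E,\qquad \bar F=\frac{\nu\nu_E}{\delta_F}\bar E.
\]
For general $K$ and $S=0$, the stationary problem reduces to the logistic type equation $-D_F\Delta F=\nu\nu_E\mathsf E(F)-\delta_FF$. It has a unique positive solution, and the corresponding steady state $X_L^0$ satisfies $K_-\bar X\leq X^0_L\leq K_+\bar X$.

A \emph{release} is a nonnegative function $u\in L^\infty(\RR\times\Omega_L)$ that vanishes before some time. Until that time we impose $S=0$ and $X=X_L^0$. The function $G$ is Lipschitz in $X$ on compact sets of positive vectors, uniformly in $S$, and the components of $X$ decay at most exponentially. Hence each release defines a unique global solution, and $0<X\leq X_L^0$. Integration in space gives
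\begin{equation}\label{mass}
\int_{\Omega_L}S(t,x)\,dx=\int_0^\infty e^{-\delta_ss}\int_{\Omega_L}u(t-s,x)\,dx\,ds.
\end{equation}

A \emph{supersolution} for the density $S$, on a relatively open subset of $\RR\times\overline\Omega_L$ or of $\RR^3$, is a continuous function $Y>0$ such that $\partial_tY-\mathbf D\Delta Y\geq G(Y,S;K_L)$ weakly. Its diffusing components are required to have spatial gradients in $L^2_{\rm loc}$ and, in the weak sense, nonnegative outer normal derivatives on $\partial\Omega_L$. On $\RR^3$ the capacity will always be $1$. A supersolution remains one if $S$ is increased or the capacity is decreased. Since $G$ is cooperative, the comparison principle holds, and the minimum of two supersolutions is a supersolution. We will use this in the following form.

\medskip
\noindent\textbf{Gluing rule.} \emph{Consider a locally finite family of supersolutions whose open domains cover the whole space. Suppose that, near each boundary point of its domain, each member is greater than or equal to another member defined on a neighbourhood of that point. Then the pointwise minimum of the family is a supersolution.}
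\medskip

The next two propositions hold for both systems and are proved in Appendix~\ref{app}. The first says that no compartment can be much smaller than the others. The second says that a population recovers and spreads unless it meets sterile males.

\begin{proposition}\label{pr:reg}
There exist $C,\alpha>0$, independent of $L$ and of the release, such that
\[
|X(z)-X(z')|\leq C|z-z'|^{1/2},\qquad \max_iX_i(z)\leq C\big(\min_iX_i(z)\big)^\alpha
\]
for all $z,z'\in\RR\times\Omega_L$.
\end{proposition}

\begin{proposition}\label{pr:inv}
For every $\theta>0$ there exist $\tau\geq2$ and $\rho>\tau+1$ with the following property. For any $L\geq\rho$, any release, and any $z$ such that $B(z,\rho)\subset\RR\times\Omega_L$,
\[
|X(z)|\geq\theta\ \text{ and }\int_{B(z,\rho)}S\leq\frac1\rho\quad\Longrightarrow\quad |X-K_L\bar X|\leq\theta\ \text{ on }B(z+\tau\mathbf e_0,1).
\]
In particular, $X_L^0(L\,\cdot)\to K\bar X$ locally uniformly in $\Omega$ as $L\to\infty$.
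\end{proposition}

\section{Optimal control problems}\label{sec:opt}

\subsection{Statement of the problems and main results}

We address the following question.
\begin{center}
\textit{Where and when should sterile males be released to eliminate the wild population,\\ using as few of them as possible, either in total or per day?}
\end{center}
Let $\mathcal U_L$ be the set of releases for which $X(t,\cdot)\to0$ uniformly as $t\to+\infty$. The total number of males and the required production rate are
\[
J(u)=\int_\RR\int_{\Omega_L}u\,dx\,dt,\qquad U(u)=\operatorname*{ess\,sup}_{t\in\RR}\int_{\Omega_L}u(t,x)\,dx.
\]
We study the two problems
\begin{equation}\label{PJ}\tag{$\mathcal P_J$}
\boxed{J_L=\inf_{u\in\mathcal U_L}J(u)}
\end{equation}
and
\begin{equation}\label{PU}\tag{$\mathcal P_U$}
\boxed{U_L=\inf_{u\in\mathcal U_L}U(u)}\,.
\end{equation}
The duration of the campaign is not restricted.

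Our first result solves \eqref{PJ} for the simplified model in a homogeneous habitat. For $0\leq F\leq K\bar F$, set
\[
\mathcal R(F)=\frac{\Ro}{1+\beta_EF/(Kd)}\in[1,\Ro],\qquad y(F)=\mathcal R(F)+\sqrt{\mathcal R(F)(\mathcal R(F)-1)},\qquad y_0=y(0).
\]
Thus $\mathcal R(F)$ is the offspring number at density $F$.

\begin{theorem}\label{th:exact}
Consider System~\eqref{S1} with $K$ constant and $2\delta_s\geq\delta_F$. Whatever $\Omega$, $L$, $D_F$ and $D_s$, Problem~\eqref{PJ} has a solution $u^*$, which is unique up to translation in time.
\begin{enumerate}
\item \textsf{Optimal value:}
\begin{equation}\label{kappa1}
J_L=\kappa_1K|\Omega_L|,\qquad \kappa_1=\frac{2(1-\nu)\nu_E\delta_s}{\gamma_s\delta_M\delta_F}\,(y_0-1-\ln y_0).
\end{equation}
\item \textsf{Optimal control:} $u^*$ does not depend on $x$. It equals $S'+\delta_sS$, where $\gamma_sS=(y(F)-1)\mathsf M(F)$.
\item \textsf{Optimal trajectory:} if the release starts at time $0$, then $y=y(F(t))$ solves
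\begin{equation}\label{ode}
y'=\frac{\delta_F}2\,y\Big(1-\frac{y^2}{\Ro(2y-1)}\Big),\qquad y(0)=1.
\end{equation}
\end{enumerate}
\end{theorem}

The time profile of $u^*$ is the singular arc found in \cite{ADPV}, continued up to extinction. The theorem shows that every release which is not uniform in space, in particular every rolling carpet, uses strictly more males. On the other hand, $U(u^*)$ is proportional to the area of the habitat.

We now turn to large habitats, with variable $K$ and either system. We observe space and time at the scale $L$, and describe a release by the measure
\[
\mu[u](B)=\frac1{L^2}\int_{LB}u,\qquad B\subset\RR\times\overline\Omega.
\]
Convergence of measures is tested against $C_c(\RR\times\overline\Omega)$. A set $A\subset\RR\times\Omega$ has \emph{locally finite perimeter} if it has finite perimeter in $(-T,T)\times\Omega$ for every $T$. We denote by $\partial^*A$ its reduced boundary in $\RR\times\Omega$ and by $n_A$ its inner unit normal (see \cite{AFP}). The section $A_t$ will be the region free of mosquitoes at time $Lt$.

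\begin{theorem}\label{th:sharp}
For each of Systems~\eqref{S1} and \eqref{S2}, there exists a function $\Phi:\RR\times\RR^2\to[0,\infty)$, independent of $\Omega$ and $K$, such that the measures
\[
\mu_A=K(x)\,\Phi(n_A)\,\HH^2|_{\partial^*A}
\]
have the following properties. Here $X_L$ denotes the solution associated with $u_L$.
\begin{enumerate}
\item \textsf{Compactness and lower bound:} let $L\to\infty$ along a sequence, and let $u_L$ be any releases such that $\sup_{L,t}\mu[u_L]((t,t+1)\times\Omega)<\infty$. There exist a subsequence, a measure $\mu$ and a set $A$ of locally finite perimeter such that
\[
\mu[u_L]\rightharpoonup\mu,\qquad X_L(L\,\cdot)\to K\bar X\one_{A^c}\ \text{ in }L^1_{\rm loc}(\RR\times\overline\Omega),\qquad \mu\geq\mu_A.
\]
\item \textsf{Upper bound:} for every set $A$ of locally finite perimeter, there exist releases $u_L$ such that $\mu[u_L]\rightharpoonup\mu_A$ and $\one_AX_L(L\,\cdot)\to0$ in $L^1_{\rm loc}(\RR\times\overline\Omega)$.
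\item \textsf{Effort function:} $\Phi$ is convex, positively homogeneous of degree one, and invariant under rotations of $\RR^2$. For a unit vector $\xi\in\RR^2$, set
\[
e(c)=\Phi(c,\xi),\qquad\sigma=e(0),\qquad\kappa=\Phi(1,0).
\]
Then $\sigma>0$, $\kappa>0$, the function $e$ is nondecreasing, and $e(c)/c$ is nonincreasing on $(0,\infty)$ with limit $\kappa$.
\end{enumerate}
\end{theorem}

Thus, at large scales, a distribution $\mu$ of releases can clear a region of space-time exactly when that region is contained in a set $A$ with $\mu_A\leq\mu$. Where the cleared region advances at normal speed $c$, one must release $K(x)e(c)$ males per unit time and unit length of its boundary, and nothing is needed elsewhere at leading order. The function $\Phi$ is constructed in Definition~\ref{def:carpet}: $e(c)$ is the least mean cost of a periodic rolling carpet of speed $c$, and $\sigma$ is that of a barrier.

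To state the consequences for \eqref{PJ} and \eqref{PU}, we use weighted versions of the two geometric constants of \cite{BMS}. The first one is
\[
\mathsf i(\Omega,K)=\sup_{0<v<\int_\Omega K}I(v),\qquad I(v)=\inf\Big\{\int_{\Omega\cap\partial^*B}K\,d\HH^1:\ B\subset\Omega,\ \int_BK=v\Big\}.
\]
Call \emph{sweep} a continuous function $\omega$ on a triangulated polygonal neighbourhood of $\overline\Omega$, affine on each triangle and nonconstant on each edge, whose level sets meet $\partial\Omega$ in sets of zero length. At most countably many lines meet $\partial\Omega$ in positive length, so linear functions are sweeps for a dense set of directions. The second constant is
\[
\mathsf w(\Omega,K)=\inf_{\omega\text{ sweep}}\ \sup_{a\in\RR}\int_{\Omega\cap\{\omega=a\}}K\,d\HH^1.
\]

\begin{theorem}\label{th:asym}
For each of Systems~\eqref{S1} and \eqref{S2}, the following holds as $L\to\infty$.
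\begin{enumerate}
\item \textsf{Total number:} $\displaystyle J_L\sim\kappa\int_{\Omega_L}K_L$.
\item \textsf{Production rate:}
$\displaystyle \sigma\,\mathsf i(\Omega,K)\leq\liminf\frac{U_L}L\leq\limsup\frac{U_L}L\leq\sigma\,\mathsf w(\Omega,K)$.
\item \textsf{Symmetric habitats:} if $K$ is constant and $\Omega$ is convex and centrally symmetric, then
\[
U_L\sim\sigma K\operatorname{width}(\Omega_L),
\]
where the width is the least distance between two parallel lines enclosing the habitat.
\end{enumerate}
\end{theorem}

The value in (i) is approached by treating the whole habitat at once, in proportion to the local carrying capacity. For System~\eqref{S1} with $2\delta_s\geq\delta_F$, comparison with Theorem~\ref{th:exact} gives $\kappa=\kappa_1$. The value in (iii) is approached by a slow straight rolling carpet, parallel to the shortest chord through the centre. It depends neither on the length nor on the area of the habitat.

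\subsection{A numerical example}

Take the island considered in \cite{ADPV}, which carries $5106$ wild males, with $\beta_E=10$, $\nu_E=0.05$, $\delta_E=0.03$, $\delta_F=0.04$, $\delta_M=0.1$, $\delta_s=0.12$, $\nu=0.49$ and $\gamma_s=1$. Then $\Ro\approx76.6$ and $y_0\approx152.6$. By \eqref{kappa1}, elimination in the simplified model requires about $4.55\times10^6$ sterile males, or $890$ for each wild male initially present. Along the optimal trajectory, the ratio of sterile to wild males increases from $0$ to about $152$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:exact}}

We use a verification function. The point is that it is concave, so that diffusion can only increase its integral. Set
\[
W(F)=a_0\int_0^Fy(f)^2\,df,\qquad a_0=\frac{(1-\nu)\delta_s}{\nu\gamma_s\delta_M},\qquad m=1+\frac{\gamma_sS}{\mathsf M(F)}.
\]
Since $\nu\nu_E\mathsf E(F)=\delta_F\mathcal RF$, we have $G=\delta_FF(\mathcal R/m-1)$ and $\delta_sS=a_0\delta_F\mathcal RF(m-1)$. The definition of $y$ gives $y^2=\mathcal R(2y-1)$. Therefore
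\begin{equation}\label{square}
\delta_sS+W'(F)G(F,S;K)=a_0\delta_F\mathcal RF\,\frac{(m-y)^2}m\geq0.
\end{equation}
We also have
\begin{equation}\label{change}
F=\frac{Kd}{\beta_E}\Big(\frac{\Ro}{\mathcal R}-1\Big),\qquad \frac{d\mathcal R}{\mathcal R}=\frac{2(y-1)}{y(2y-1)}\,dy,
\end{equation}
and this change of variables yields
\[
W(K\bar F)=a_0\frac{K\nu\nu_E}{\delta_F}\int_1^{y_0}\Big(2-\frac2y\Big)dy=\kappa_1K.
\]

There is $\epsilon>0$ such that the continuous function $W'(F)+\epsilon F$ is nonincreasing on $[0,K\bar F]$. Approximating it uniformly by smooth nonincreasing functions and integrating by parts, we get $\int_{\Omega_L}W'(F)\Delta F\geq\epsilon\int_{\Omega_L}|\nabla F|^2$. Hence, for every release,
\begin{equation}\label{verif}
\delta_s\int_{\Omega_L}S+\frac d{dt}\int_{\Omega_L}W(F)\geq\int_{\Omega_L}\Big(\epsilon D_F|\nabla F|^2+a_0\delta_F\mathcal RF\frac{(m-y)^2}m\Big),
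\end{equation}
with equality if $F$ does not depend on $x$. By \eqref{mass}, $J(u)=\delta_s\iint S$. Integrating \eqref{verif} in time shows that $J(u)\geq\kappa_1K|\Omega_L|$ for $u\in\mathcal U_L$, with equality if and only if $\nabla F=0$ and $m=y(F)$ almost everywhere.

In the case of equality,
\begin{equation}\label{Fode}
F'=-\delta_FF\,\frac{y-1}{2y-1}.
\end{equation}
Translate time so that $0$ is the last time at which $F=K\bar F$. For $t>0$ we have $y>1$, and \eqref{change} turns \eqref{Fode} into the regular Cauchy problem \eqref{ode}. This determines $F$, $S$ and $u$.

Conversely, the solution of \eqref{ode} increases from $1$ to $y_0$, so the corresponding $F$ solves \eqref{Fode} and decreases from $K\bar F$ to $0$. The function $S=(y-1)\mathsf M(F)/\gamma_s$ vanishes at $t=0$ and is a smooth function of $y\in[1,y_0]$. Thus $u^*=S'+\delta_sS$ is bounded. The ratio $S/F$ is a constant multiple of $\mathcal R(y-1)$, which increases, and $F'\geq-\delta_FF/2$ by \eqref{Fode}. It follows that $u^*\geq(\delta_s-\delta_F/2)S\geq0$. So $u^*\in\mathcal U_L$, and it is optimal.\qed

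\subsection{Proof of Theorem~\ref{th:sharp}}

We first build some elementary supersolutions and define $\Phi$. We then prove the lower bound by turning a piece of an arbitrary solution into a periodic rolling carpet, and the upper bound by assembling such carpets.

Throughout, $L$ is large, $C$ denotes constants independent of $L$, and $\langle z\rangle=\sqrt{1+|z|^2}$. We use the intermediate length $h=(\ln L)^2$, for which $e^{-h/C}$ is smaller than any power of $1/L$. We denote by $\Gamma$ the fundamental solution of $\partial_t-D_s\Delta+\delta_s$ on $\RR^3$.

\begin{lemma}\label{le:S}
The following holds in $\RR\times\Omega_L$ and in $\RR^3$.
\begin{enumerate}
\item If $u\geq a$ on the part of $B(z,1)$ lying in the domain, then $S(z)\geq a/C$.
\item If two densities $S_1,S_2$ have the same source on a ball $B(z,h)$ contained in both their domains, then $|S_1-S_2|(z)\leq Ce^{-h/C}\|S_1-S_2\|_{L^1(B(z,h))}$.
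\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) follows from Duhamel's formula and the Gaussian lower bound \eqref{gauss}. For (ii), let $w=S_1-S_2$, and let $\chi$ be a cutoff supported in $B(z,h)$, equal to $1$ on $B(z,h-1)$, with bounded derivatives. Then
\[
\chi w=\Gamma*\big(w(\partial_t\chi+D_s\Delta\chi)-2D_s\operatorname{div}(w\nabla\chi)\big),
\]
and $\Gamma+|\nabla\Gamma|\leq Ce^{-|z|/C}$ for $|z|\geq1$.
\end{proof}

The next lemma bounds the number of sterile males that compensate for an excess of wild mosquitoes.

\begin{lemma}\label{le:key}
There exist a vector $\vv>0$ and constants $\lambda_0,C>0$ such that, for all $\varphi,S\geq0$ and $K>0$,
\begin{equation}\label{key}
G(X+\varphi\vv,S+\Lambda\varphi;K)\leq G(X,S;K)-\lambda_0\varphi\vv.
\end{equation}
Here $\Lambda=C$ for System~\eqref{S1} or if $X=0$, and $\Lambda=C(E/M+M/E)$ for System~\eqref{S2} if $X>0$.
\end{lemma}
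\begin{proof}
Take $v_F=1$, $v_E=2\beta_E/d$, $v_M=2(1-\nu)\nu_Ev_E/\delta_M$ and $\lambda_0=\frac12\min(d,\delta_M,\delta_F)$. The $E$ and $M$ components of \eqref{key} are immediate and do not involve $S$. For the $F$ component, put $q=M/(M+\gamma_sS)$ and $k=E/M$. The derivative of $g$ in the direction $(v_E,v_M,\Lambda)$ is
\[
\nu\nu_E\big(qv_E+kq(1-q)v_M-\gamma_s\Lambda kq^2\big)\leq\nu\nu_E\frac{(v_E+kv_M)^2}{4\gamma_s\Lambda k}.
\]
Along the segment from $X$ to $X+\varphi\vv$, the ratio $k$ stays between its initial value and $v_E/v_M$, and it equals $v_E/v_M$ if $X=0$. For $C$ large the derivative is thus at most $\delta_F/2$, which gives \eqref{key}. For \eqref{S1} we take $\vv=1$. The same computation applies, since $k$ is constant, $\mathsf E'\leq v_E$ and $\mathsf M'\leq v_M$.
\end{proof}

Call $\varphi$ \emph{slow} if $\varphi=e^{\lambda\psi}$ with $|\partial_t\psi|,|\nabla\psi|,|\Delta\psi|\leq10$. We fix $\lambda>0$ so small that slow functions satisfy $\partial_t\varphi-D\Delta\varphi\geq-\lambda_0\varphi$ for $D\in\{0,D_M,D_F\}$. Let $\varphi$ be slow, with nonnegative outer normal derivative if there is a boundary. If $Y$ is zero or a supersolution for $S$, Lemma~\ref{le:key} shows that $Y+\varphi\vv$ is a supersolution for $S+\Lambda\varphi$. By Lemma~\ref{le:S}(i), a sterile density at least $\varphi$ on a set is obtained by releasing $C\varphi$ on its $1$-neighbourhood. Releases of this kind will always be chosen continuous.

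\begin{lemma}\label{le:blocks}
Let $n\in\RR^3$ be a unit vector, $s=z\cdot n$, and let $\theta>0$ be small. The following supersolutions exist, with constants independent of $n,\theta,z_0,r$.
\begin{enumerate}
\item \textsf{Tail:} $\theta e^{-\lambda s}\vv$ on $\{s>0\}\subset\RR^3$, with a release at most $C\theta e^{-\lambda|s|}$.
\item \textsf{Ditch:} a function $Y(s)\leq\bar X$ on $\RR^3$, such that $Y(0)\leq(1-\theta)\bar X$ and $Y=\bar X$ for $|s|\geq C$, with a release at most $C\theta\one_{\{|s|\leq C\}}$.
\item \textsf{Bubble} of centre $z_0\in\RR^3$ and size $r\geq1$: a function on $\RR\times\overline\Omega_L$ which is at most $Ce^{-\lambda r}$ on $B(z_0,2r)$ and equals $K_+\bar X$ outside $B(z_0,3r+C)$. Its release is supported in the latter ball and satisfies $J(u)\leq Cr^2$ and $U(u)\leq Cr$. The same holds on $\RR^3$, with $K_+=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) is clear. For (ii), let $X_\theta$ be the state with $F=(1-C\theta)\bar F$, $E=\mathsf E(F)$ and $M=\mathsf M(F)$, where $C$ is such that $X_\theta\leq(1-2\theta)\bar X$. It is stationary for a constant density $S=O(\theta)$. Take $Y=\min(\bar X,X_\theta+\epsilon\theta e^{\lambda\langle s\rangle}\vv)$, with $\epsilon>0$ fixed so that $\epsilon e^\lambda\vv\leq\bar X$. The second function exceeds $\bar X$ for $|s|\geq C$, so no sterile males are needed there.

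For (iii), take $\min(K_+\bar X,e^{\lambda\psi}\vv)$ with
\[
\psi(z)=\langle z-z_0\rangle-3r+\tfrac13\big(1-\dist(x,\partial\Omega_L)\big)_+^3.
\]
The last term, which is omitted on $\RR^3$, makes the outer normal derivative nonnegative. The release is at most $Ce^{\lambda(|z-z_0|-3r)}$ on $B(z_0,3r+C)$ and zero elsewhere. At any time its integral is at most $C\int_0^{3r+C}e^{\lambda(a-3r)}a\,da\leq Cr$, and it lasts at most $Cr$.
\end{proof}

\begin{definition}\label{def:carpet}
Let $n\in\RR^3$ be a unit vector and $s=z\cdot n$. A \emph{carpet} with normal $n$ is a pair $(Y,u)$ on $\RR^3$, periodic under a square lattice of the plane $n^\perp$, with the following properties for some $b,H>0$:
\begin{itemize}
\item $u$ is continuous and $0\leq u\leq He^{-\lambda|s|}$;
\item $Y$ is a supersolution for the capacity $1$ and the density $\Gamma*u$;
\item $Y=\bar X$ for $s\leq-H$, and $Y=be^{-\lambda s}\vv$ for $s\geq H$.
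\end{itemize}
Its cost, $\cost(u)$, is the mass of $u$ per unit area of $n^\perp$. We let $\Phi(n)$ be the infimum of these costs, and extend $\Phi$ by positive homogeneity.
\end{definition}

The carpet with $Y=\min(\bar X,e^{-\lambda s}\vv)$ shows that $\Phi$ is finite. Invariance under rotations in $x$ is clear.

\subsubsection*{Compactness and lower bound}

\begin{lemma}\label{le:comp}
Under the assumption of Theorem~\ref{th:sharp}(i), there exist a subsequence and a set $A$ of locally finite perimeter such that the functions
\begin{equation}\label{meso}
z=(t,x)\longmapsto\sup_{B(Lz,4h)}\big|X_L-K(x)\bar X\one_{A^c}(z)\big|
\end{equation}
tend to $0$ in measure on compact subsets of $\RR\times\Omega$.
\end{lemma}
\begin{proof}
Fix $T>0$ and let $\mathcal O=(-TL,TL)\times\Omega_L$. By \eqref{mass}, $\int_{\mathcal O}S_L\leq CL^2$. Fix $0<\theta<K_-|\bar X|/5$ and take $\tau,\rho$ from Proposition~\ref{pr:inv}. Let $Z$ be the set of $z\in\mathcal O$ such that $\dist(z,\partial\mathcal O)\leq\rho$ or $\int_{B(z,\rho)}S_L>1/\rho$. Markov's inequality gives $|Z|\leq CL^2$, where constants may now depend on $\theta$ and $T$. Put
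\[
P_\theta=\{z\in\mathcal O:|X_L|>\theta\},\qquad N_\theta=\{z\in\mathcal O:|X_L-K_L\bar X|\leq\theta\}\subset P_\theta.
\]
Proposition~\ref{pr:inv} says that $(P_\theta\setminus Z)+w\subset N_\theta$ for all $w\in B(\tau\mathbf e_0,1)$. Translations preserve volume, so
\begin{equation}\label{trans}
|P_\theta\setminus N_\theta|\leq|Z|,\qquad |(P_\theta+w)\triangle P_\theta|\leq2|Z|.
\end{equation}
By the triangle inequality, $|(P_\theta+w)\triangle P_\theta|\leq4|Z|$ for $|w|<1$, and then $|(P_\theta+w)\triangle P_\theta|\leq4(1+|w|)|Z|$ for all $w$. The indicator $\chi_L$ of $P_\theta/L$ therefore satisfies
\[
\|\chi_L(\cdot+w)-\chi_L\|_{L^1(\RR^3)}\leq C(|w|+1/L).
\]
Its mollification at scale $1/L$ is bounded in $BV$ and lies within $C/L$ of $\chi_L$ in $L^1$. So a subsequence of $\chi_L$ converges in $L^1$ to the indicator of a set of finite perimeter, which we call $A^c$. The first bound in \eqref{trans} holds for every small $\theta$. It follows that $X_L(L\,\cdot)\to K\bar X\one_{A^c}$ in $L^1((-T,T)\times\Omega)$. A diagonal argument covers all $T$.

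By Proposition~\ref{pr:reg}, each point of $P_{2\theta}\setminus N_{2\theta}$ at distance at least $1$ from $\partial\mathcal O$ is the centre of a ball of fixed radius contained in $P_\theta\setminus N_\theta$. By \eqref{trans}, these points can be covered by $CL^2$ unit balls. Their $4h$-neighbourhood thus has volume $O(h^3L^2)=o(L^3)$. On a ball that avoids $P_{2\theta}\setminus N_{2\theta}$, connectedness shows that either $|X_L|\leq2\theta$ throughout, or $|X_L-K_L\bar X|\leq2\theta$ throughout. Combined with the $L^1$ convergence, this proves the lemma, since $\theta$ is arbitrarily small.
\end{proof}

The cleared state is unstable, and $X_L$ may be extremely small there. Before cutting the solution, we lift it slightly away from zero at negligible cost.

\begin{lemma}\label{le:floor}
Let $N=3+3/\alpha$. For $L$ large and any release, $X+L^{-N}\vv$ is a supersolution for the density $S+L^{-2}$.
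\end{lemma}
\begin{proof}
It suffices to check that $G(X+L^{-N}\vv,S+L^{-2};K_L)\leq G(X,S;K_L)$ at each point. For \eqref{S1} this follows from Lemma~\ref{le:key}. For \eqref{S2}, suppose first that $\max(E,M)\geq L^{-3}$. Proposition~\ref{pr:reg} gives $\Lambda\leq CL^{3/\alpha}$, hence $\Lambda L^{-N}\leq L^{-2}$, and Lemma~\ref{le:key} applies again. Suppose now that $\max(E,M)<L^{-3}$. Then the derivatives of $g(\cdot,\cdot,S+L^{-2})$ in $E$ and $M$ are $O(1/L)$ between $X$ and $X+L^{-N}\vv$. So $g$ increases by less than $\delta_FL^{-N}$. The $E$ and $M$ components are handled as in Lemma~\ref{le:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(i)]
Take $A$ from Lemma~\ref{le:comp}, and a further subsequence such that $\mu[u_L]\rightharpoonup\mu$. Since $X_L$ is bounded, only $\mu\geq\mu_A$ remains to be proved. We follow the blow-up method of Fonseca and M\"uller \cite{FM}.

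Let $z_0=(t_0,x_0)\in\partial^*A$ and $n=n_A(z_0)$. Let $Q_r$ be a closed cube of centre $z_0$ and side $r$ with two faces orthogonal to $n$. For $\HH^2$-almost every $z_0$, the ratio $\mu(Q_r)/r^2$ converges to the density $\ell<\infty$ of $\mu$ with respect to $\HH^2|_{\partial^*A}$, and $A$ differs from the half-space $\{(z-z_0)\cdot n>0\}$ by a volume $o(r^3)$ in $Q_r$ (see \cite{AFP}). We must show that $\ell\geq K(x_0)\Phi(n)$.

Fix a small $\delta>0$. Choose $r$ so that $Q_r\subset\RR\times\Omega$, $\mu(Q_r)\leq(\ell+\delta)r^2$, $k:=\min_{Q_r}K\geq K(x_0)-\delta$, and the above volume is less than $\delta^2r^3/2$. Set
\[
Q=LQ_r,\qquad R=Lr,\qquad s=(z-Lz_0)\cdot n,\qquad \hat X=(X_L+L^{-N}\vv)/k.
\]
Below, the constants in terms of the form $C\delta$ do not depend on $\delta$ or $r$.

\medskip\noindent\textbf{Step 1: localization of the release.}
By Lemma~\ref{le:floor} and homogeneity, $\hat X$ is a supersolution in $Q$ for the capacity $1$ and the density $(S_L+L^{-2})/k$. Let $Q'$ be the set of points of $Q$ at distance more than $h$ from $\partial Q$. By Lemma~\ref{le:S}, for a suitable $C$, the release $(u_L+CL^{-2})\one_Q/k$ on $\RR^3$ produces a density at least $(S_L+2L^{-2})/k$ on $Q'$. This density is uniformly continuous. A fine mollification therefore gives a continuous, compactly supported release $\hat u$ for which $\hat X$ is a supersolution on $Q'$, and
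\[
\limsup_{L\to\infty}\frac1{R^2}\int\hat u\leq\frac{\ell+\delta}k.
\]

\noindent\textbf{Step 2: choice of two sections.}
Call $z\in Q$ \emph{regular} if $s>0$ and $\hat X<\delta\vv$ on $B(z,4h)$, or if $s<0$ and $\hat X>(1-\delta)\bar X$ on $B(z,4h)$. By Lemma~\ref{le:comp}, the other points have volume at most $\delta^2R^3$ for $L$ large. By Fubini's theorem there exist $s_+\in(\delta R,2\delta R)$ and $s_-\in(-2\delta R,-\delta R)$ such that they occupy an area at most $\delta R^2$ in each section $Q\cap\{s=s_\pm\}$.

Divide both sections into closed squares of side between $h$ and $2h$. Call a square \emph{good} if it contains a regular point, and \emph{bad} otherwise. On a neighbourhood of a good square, the corresponding strict inequality on $\hat X$ holds. There are at most $2\delta R^2/h^2$ bad squares. Place a bubble of size $h$ at the centre of each of them. Place also $O(1/\delta)$ bubbles of size $2\delta R$ along the curve $\partial Q\cap\{s=0\}$, with spacing at most $\delta R$. All these bubbles together use at most $C\delta R^2$ males. Their minimum is $o(L^{-N})$ near the bad squares and near the closed set $(Q\setminus Q')\cap\{|s|\leq3\delta R\}$. In those places it lies below both $\hat X$ and $\delta\vv/2$.

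\medskip\noindent\textbf{Step 3: construction of a carpet.}
Consider the following supersolutions, together with their translates under the square lattice of $n^\perp$ generated by two edges of $Q$:
\begin{itemize}
\item $\hat X$, on the box $Q'\cap\{s_-<s<s_++h\}$;
\item the tail $\delta e^{-\lambda(s-s_+)}\vv$, on $\{s>s_+\}$;
\item the ditch with $\theta=\delta$, centred at $s=s_-$;
\item the bubbles of Step 2.
\end{itemize}
The last two are defined everywhere. We check the gluing rule for the first two. Near the lateral faces of the box, $\hat X$ lies above a bubble. Near the face $s=s_++h$, it lies above the tail, because $e^{-\lambda h}=o(L^{-N})$. Near the face $s=s_-$, it lies above the ditch on good squares and above a bubble on bad ones. Near the plane $s=s_+$, the tail lies above $\hat X$ at the points of good squares inside $Q'$, and above a bubble at all other points.

The minimum of this family equals $\bar X$ for $s$ very negative, and equals the tail for $s$ very positive. With the sum of all the releases, it is a carpet. Letting $L\to\infty$ in its cost gives
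\[
\Phi(n)\leq\frac{\ell+\delta}{K(x_0)-\delta}+C\delta.
\]
We conclude by letting $\delta\to0$.
\end{proof}

\subsubsection*{Upper bound and properties of the effort function}

Call an open set $A\subset\RR^3$ \emph{polyhedral} if it has the following properties. Near $\RR\times\overline\Omega$, its boundary consists of finitely many closed triangles $\Theta_j$, which meet only along their edges and have $A$ on one side. Moreover, $\HH^2(\partial A\cap(\RR\times\partial\Omega))=0$, and time is bounded below on $A\cap(\RR\times\overline\Omega)$. We write $\mu_A$ for the measure associated with $A\cap(\RR\times\Omega)$.

\begin{lemma}\label{le:patch}
Let $A$ be polyhedral and $\delta>0$. There exist releases $u_L$ such that $X_L(L\,\cdot)\to0$ locally uniformly in $A\cap(\RR\times\overline\Omega)$. The measures $\mu[u_L]$ are bounded and tight, and their limit points lie within $\delta$ of $\mu_A$ in total variation. If $A$ contains $\{t\}\times\overline\Omega$ for all large $t$, then $u_L\in\mathcal U_L$ for $L$ large.
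\end{lemma}
\begin{proof}
It is enough to obtain an error $O(\delta)$, with a constant depending on $A$. Subdivide the triangles so that there are constants $K_j$ with $K<K_j\leq K+\delta$ on $\Theta_j\cap(\RR\times\overline\Omega)$. Let $n_j$ be the inner normal on $\Theta_j$. Choose a carpet $(Y_j,u_j)$ with normal $n_j$ and cost at most $\Phi(n_j)+\delta$. Translate it so that its coordinate $s$ is the signed distance to the plane of $L\Theta_j$.

Let $\Sigma$ be the union of all the edges and of $\partial A\cap(\RR\times\partial\Omega)$. It is compact and $\HH^2$-negligible, so we can cover it by finitely many open balls $B(z_i,r_i)$ with $\sum r_i^2\leq\delta$. The sets
\[
\Theta_j'=\big(\Theta_j\cap(\RR\times\overline\Omega)\big)\setminus\bigcup_iB(z_i,r_i)
\]
are disjoint compact subsets of $\RR\times\Omega$. Choose $\chi_j\in C_c(\RR\times\Omega;[0,1])$ equal to $1$ near $\Theta_j'$ and vanishing on the plane of $\Theta_j$ outside $\Theta_j$. Choose $T$ such that all triangles and all balls $B(z_i,4r_i)$ lie in $\{|t|<T-1\}$. Finally, fix a smooth convex function $\varrho$ with $\varrho(a)=\max(a,0)$ for $|a|\geq1$ and $\varrho''\leq1$, and set
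\[
\eta_L(t)=L^{-2}e^{-\lambda\varrho(t-TL)}.
\]

The release $u_L$ is the sum of three parts:
\begin{itemize}
\item the functions $K_j\chi_j(z/L)u_j(z)$;
\item the releases of the bubbles of centres $Lz_i$ and sizes $Lr_i$;
\item a background $C\eta_L(t)$ for $t\geq-TL$, switched on continuously during the preceding unit of time.
\end{itemize}
By periodic averaging, the measures of the first part converge to $\sum_jK_j\cost(u_j)\chi_j\HH^2|_{\Theta_j}$, which is within $O(\delta)$ of $\mu_A$. The second part has $J\leq C\delta L^2$. The third has $J=O(L)$ and $U=O(1)$. This proves the claims on $\mu[u_L]$.

We now build a supersolution. For large $s$ we have $K_jY_j=L^{-2}e^{\lambda(s_j-s)}\vv$, where $s_j=\frac2\lambda\ln L+O(1)$. Let $\tilde Y_j$ be obtained by replacing this expression with $L^{-2}e^{\lambda\varrho(s_j-s)}\vv$. Within distance $h$ of $L\Theta_j'$ we have $K_L\leq K_j$. There, by Lemma~\ref{le:S}, the first part of the release produces a density at least $K_j\Gamma*u_j-o(L^{-2})$. If the constant in the background is large, the background covers this error, and it also makes $\tilde Y_j$ a supersolution where it has been modified. So $\tilde Y_j$ is a supersolution within distance $h$ of $L\Theta_j'$. It equals $K_j\bar X$ for $s\leq-h/2$ and $L^{-2}\vv$ for $s\geq h/2$.

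Let $O$ be the set of points of $\RR\times\overline\Omega_L$ at distance less than $h$ from $LA$ and outside all the closed balls $\overline B(Lz_i,\frac32Lr_i)$. By compactness, for $L$ large, a point of $\overline O$ within distance $h$ of $L\partial A$ is within distance $h$ of exactly one $L\Theta_j'$, and near it $LA$ is the half-space $\{s>0\}$. Define $Y=\tilde Y_j$ at such points, and $Y=\eta_L\vv$ on the rest of $O$. The definitions match, so $Y$ is a supersolution on $O$.

Near the spherical parts of $\partial O$ we have $Y\geq L^{-2}\vv$, so $Y$ lies above a bubble. Near the rest of $\partial O$ we have $Y=K_j\bar X\geq X_L^0$, by Proposition~\ref{pr:inv}. By the gluing rule, the minimum of $Y$, of the bubbles and of $X_L^0$ is a supersolution on $\RR\times\overline\Omega_L$. It equals $X_L^0$ before the release starts, so it lies above $X_L$. Hence $X_L\leq L^{-2}\vv$ on $LA'$ for each compact $A'\subset A$ and $L$ large. Under the last assumption of the lemma, $X_L\leq\eta_L(t)\vv$ for $t\geq TL$, so $u_L\in\mathcal U_L$.
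\end{proof}

\begin{lemma}\label{le:convex}
The function $\Phi$ is convex. Moreover, the infimum defining $\Phi(n)$ is unchanged if the orientation of the square lattice is prescribed.
\end{lemma}
\begin{proof}
Let $s=z\cdot n$. Let $A$ be invariant under a square lattice of $n^\perp$, bounded by finitely many triangles per period, and such that $\{s>T\}\subset A\subset\{s>-T\}$ for some $T$. Repeat the previous construction on $\RR^3$, making the choices in one period and translating them. Take $K_j=1$, replace $X_L^0$ by $\bar X$, and use $s$ in place of $t$ in $\eta_L$ and in the background. For $L$ large the result is a carpet with normal $n$, whose lattice is $L$ times the given one. Its cost can be made arbitrarily close to the mass of $\Phi(n_A)\HH^2|_{\partial A}$ per unit area of $n^\perp$.

The choice $A=\{s>0\}$ proves the second assertion. For the first, let $p_1,p_2\in\RR^3$ be independent, $p=p_1+p_2$ and $n=p/|p|$. Take for $\partial A$ a periodic staircase, invariant in the direction $p_1\times p_2$, whose steps have inner normals $p_i/|p_i|$ and widths $|p_i|$. We obtain $\Phi(p)\leq\Phi(p_1)+\Phi(p_2)$. For collinear vectors this inequality follows from $\Phi\geq0$ and homogeneity. So $\Phi$ is sublinear.
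\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(ii)]
The convergences are local in time, so by a diagonal argument we may assume that $A$ is bounded. Extend $\one_A$ to a compactly supported function of $BV(\RR^3)$ whose gradient does not charge $\RR\times\partial\Omega$, and approximate it strictly by continuous piecewise affine functions. The coarea formula provides level sets $A_m$ which are polyhedral and converge to $A$ in $L^1(\RR\times\Omega)$, with convergence of the perimeters in $\RR\times\Omega$. The function $\Phi$ is continuous by Lemma~\ref{le:convex}. Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} then gives $\mu_{A_m}\rightharpoonup\mu_A$. We conclude by Lemma~\ref{le:patch} and a diagonal argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(iii)]
We first show that $\Phi(-1,0)=0$. Choose $C$ such that $G(\varphi\vv,0;1)\leq C\varphi\vv$ for all $\varphi>0$. Let $\varphi=\theta e^{\lambda t}$ for $t\leq0$ and $\varphi=\theta e^{Ct}$ for $t\geq0$. With the release of the tail, $\min(\bar X,\varphi\vv)$ is a carpet with normal $-\mathbf e_0$ and cost $O(\theta)$, which proves the claim.

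By sublinearity, $e$ is therefore nondecreasing. The function $a\mapsto\Phi(1,a\xi)$ is convex and even, so $e(c)/c=\Phi(1,\xi/c)$ is nonincreasing and tends to $\kappa$.

To obtain $\sigma,\kappa>0$, it remains to show that $\Phi(n)+\Phi(-n)>0$ for every unit vector $n$. Suppose not. Since $\Phi$ does not depend on the habitat, take $K=1$ and let $\Omega$ be the disc of centre $0$ and radius $10$. Let $A$ be a thin box centred at $0$, with two unit square faces orthogonal to $n$. The mass of $\mu_A$ tends to $0$ with the thickness. So, for any $\delta>0$, Lemma~\ref{le:patch} gives releases that vanish for $t\leq-4L$, satisfy $J(u_L)\leq\delta L^2$, and clear $A$.

Apply Proposition~\ref{pr:inv} with $\theta=|\bar X|/3$, and choose $w\in B(\tau\mathbf e_0,1)$ with $w\cdot n\neq0$. Let $B$ be the open box centred at $0$ and parallel to $A$, with square faces of side $L/2$ and thickness $|w\cdot n|$. For $L$ large, $|X_L|<\theta$ on $B$. For $z\in B$, the points $z-jw$, $j\geq0$, reach the times before the release while staying far from $\partial\Omega_L$. By Proposition~\ref{pr:inv}, the first of them at which $|X_L|\geq\theta$ belongs to $Z=\{z:\int_{B(z,\rho)}S_L>1/\rho\}$. The boxes $B-jw$ are disjoint, so $|Z|\geq|B|=|w\cdot n|L^2/4$. But $|Z|\leq CJ(u_L)\leq C\delta L^2$, with $C$ independent of $\delta$. This is a contradiction for $\delta$ small.
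\end{proof}

\subsection{Proof of Theorem~\ref{th:asym}}

The geometric arguments for (ii) adapt those of \cite[Theorem 3.1]{BMS}. Two additional points need care: a campaign may last much longer than $L$, and the production rate must be bounded at every time, not only on average.

\medskip\noindent\textbf{Step 1: upper bounds.}
Lemma~\ref{le:patch} with $A=\{t>0\}$ gives $\limsup J_L/L^2\leq\kappa\int_\Omega K$.

For $U_L$, let $\omega$ be a sweep, $c>0$ and $A=\{ct>\omega(x)\}$. Call a line or plane horizontal if $t$ is constant on it. No edge of $A$ is horizontal, and this persists if we subdivide at midpoints. We apply the construction of Lemma~\ref{le:patch} with two special choices.

First, by Lemma~\ref{le:convex}, we choose the lattice of each carpet so that the horizontal direction of $n_j^\perp$ has irrational slope with respect to it. On each plane $\{s=\text{const}\}$, the function $u_j$ is continuous and periodic. By Weyl's equidistribution theorem, its averages over long horizontal segments converge to its mean, uniformly in the position of the segment. At a fixed time, the plane $\RR^2$ is foliated by these horizontal lines, with $dx=d\HH^1\,ds/|n_{j,x}|$, where $n_{j,x}$ is the spatial part of $n_j$. Using the exponential decay of $u_j$ in $s$ and the uniform continuity of $\chi_j$, we obtain
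\[
\frac1L\int\chi_j(t,x/L)\,u_j(Lt,x)\,dx\longrightarrow\frac{\cost(u_j)}{|n_{j,x}|}\int_{\Theta_j\cap(\{t\}\times\Omega)}\chi_j\,d\HH^1,\quad\text{uniformly in }t.
\]
Note that $\Phi(n_j)/|n_{j,x}|=e(c/|\nabla\omega|)$ on the face $\Theta_j$.

Second, $\Sigma$ is now a finite union of Lipschitz curves, and it meets each horizontal plane in a set of zero length. We take all radii $r_i$ equal to a small $r$, and a maximal $r$-separated subset of $\Sigma$ as centres. The disjoint balls $B(z_i,r/2)$ each contain a length at least $r/2$ of $\Sigma$. So $\sum r_i^2=O(r)$, and at most $2r^{-1}\HH^1(\Sigma\cap\{|t'-t|\leq5r\})$ bubbles are active at time $Lt$. Each has rate at most $CLr$. Their total rate is thus at most
\[
CL\sup_t\HH^1\big(\Sigma\cap\{|t'-t|\leq5r\}\big),
\]
and this supremum tends to $0$ with $r$.

The background has rate $O(1)$. Letting $L\to\infty$, then $r\to0$, then $\delta\to0$, we get
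\[
\limsup\frac{U_L}L\leq\sup_a\int_{\Omega\cap\{\omega=a\}}K\,e\Big(\frac c{|\nabla\omega|}\Big)d\HH^1.
\]
Letting $c\to0$ and minimizing over $\omega$ gives the upper bound in (ii).

\medskip\noindent\textbf{Step 2: limit of successful campaigns.}
Let $u_L\in\mathcal U_L$ be a sequence for which $J(u_L)/L^2$ or $U(u_L)/L$ converges to a finite limit. Put $V=\int_\Omega K$ and
\[
v_L(t)=V-\frac1{\bar F}\int_\Omega F_L(Lt,Lx)\,dx.
\]
Before the release starts, $v_L$ is a constant which tends to $0$ as $L\to\infty$. As $t\to+\infty$, it tends to $V$. Fix $v_0\in(0,V)$, and translate each $u_L$ in time so that $0$ is the first $t$ with $\int_{t-1}^tv_L=v_0$. Theorem~\ref{th:sharp}(i) provides $A$ and $\mu$. Set
\[
v(t)=\int_{A_t}K,\qquad p(t)=\int_{\Omega\cap\partial^*A_t}K\,d\HH^1\geq I(v(t)).
\]
Then $v\in BV_{\rm loc}(\RR)$, we take it right-continuous, and
\begin{equation}\label{first}
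\int_{t-1}^tv\leq v_0\quad\text{for }t\leq0,\qquad\int_{-1}^0v=v_0.
\end{equation}
Let $b=e'(0^+)\geq0$. By Theorem~\ref{th:sharp}(iii), every $n=(n_t,n_x)$ satisfies $\Phi(n)\geq\kappa n_t$ and $\Phi(n)\geq\sigma|n_x|+bn_t$. On $\partial^*A$, the time marginals of $Kn_t\HH^2$ and $K|n_x|\HH^2$ are $dv$ and $p\,dt$. Hence the time marginal $\bar\mu$ of $\mu$ satisfies
\begin{equation}\label{marg}
\bar\mu\geq\kappa\,dv,\qquad\bar\mu\geq\sigma p\,dt+b\,dv.
\end{equation}

\noindent\textbf{Step 3: lower bound on the total number.}
Here $\bar\mu(\RR)\leq\lim J(u_L)/L^2<\infty$. As $v$ is bounded and $\sigma>0$, \eqref{marg} shows that $p$ is integrable. Choose $t_j\to-\infty$ with $p(t_j)\to0$. The relative isoperimetric inequality in $\Omega$ gives $\min(v(t_j),V-v(t_j))\to0$. By \eqref{first} and \eqref{marg},
\[
v(t_j)\leq v_0+\bar\mu([t_j-1,t_j])/\kappa=v_0+o(1).
\]
Thus $v(t_j)\to0$. Since $v\geq v_0$ somewhere in $(-1,0)$, \eqref{marg} gives $\bar\mu(\RR)\geq\kappa v_0$. Letting $v_0\to V$ proves (i).

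\medskip\noindent\textbf{Step 4: lower bound on the production rate.}
Here $\bar\mu\leq U_\infty\,dt$, where $U_\infty=\lim U(u_L)/L$. Suppose that $U_\infty<\sigma I(v_0)$. The function $I$ is lower semicontinuous, by compactness in $BV$. So $U_\infty<\sigma I$ on some interval $[v_0-\epsilon,v_0+\epsilon]$. By \eqref{marg}, the function $v(t)-U_\infty t/\kappa$ is nonincreasing. Moreover, for almost every $t$ such that $v(t)$ lies in this interval, $bv'(t)\leq U_\infty-\sigma p(t)<0$, and hence $v'(t)<0$.

It follows that the truncation of $v$ to $[v_0-\epsilon,v_0+\epsilon]$ is nonincreasing. As $v\geq v_0$ somewhere in $(-1,0)$, we get $v\geq v_0$ on $(-2,-1)$. By \eqref{first}, $v=v_0$ on $(-2,-1)$, which contradicts $v'<0$. Thus $U_\infty\geq\sigma I(v_0)$ for every $v_0$, and (ii) is proved.

\medskip\noindent\textbf{Step 5: symmetric habitats.}
Let $\Omega$ be convex and symmetric about $0$, with inradius $r_0$. Its width and its shortest chord through $0$ both equal $2r_0$. Every $B\subset\Omega$ of finite perimeter satisfies the sharp relative isoperimetric inequality
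\[
\HH^1(\Omega\cap\partial^*B)^2\geq\frac{8r_0^2}{|\Omega|}\min(|B|,|\Omega\setminus B|)
\]
(see \cite{Cianchi} and \cite[Theorem 3.6]{DPG}). Taking $|B|=|\Omega|/2$ gives $\mathsf i(\Omega,K)\geq2r_0K$. By convexity and symmetry, no chord is longer than the parallel chord through $0$. Linear sweeps therefore give $\mathsf w(\Omega,K)\leq2r_0K$, and (iii) follows from (ii).\qed

\section{Comments on the optimal control problems and modeling issues}\label{sec:comments}

\subsection{Reduction to a threshold}

The target in \cite{ADPV} is a small density $\eps$ rather than extinction. In the setting of Theorem~\ref{th:exact}, suppose that the mean of $F$ over the habitat is at most $\eps$ at some time. Then \eqref{verif} and Jensen's inequality give
\[
J(u)\geq|\Omega_L|\big(W(K\bar F)-W(\eps)\big).
\]
Stopping $u^*$ when $F=\eps$ costs this amount plus the number of sterile males alive at that time, which is $O(\eps)|\Omega_L|$. The uniform release is thus optimal for this problem up to an error $O(\eps)$ per unit area.

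\subsection{Explicit bounds on the effort function}

Each carpet gives an upper bound on $e$. For the simplified model, there are also explicit lower bounds, valid for every $D_s$. Here $W$ is taken with $K=1$.

\begin{proposition}
Consider System~\eqref{S1}. Let $\pi$ be smooth and nonincreasing on $[0,\bar F]$ with $0\leq\pi\leq W'$, and let $H_\pi(F)=\min_{S\geq0}\big(\delta_sS+\pi(F)G(F,S;1)\big)$. Then
\[
e(c)\geq\int_0^{\bar F}\Big(c\,\pi+2\sqrt{D_F|\pi'|H_\pi}\Big)\,dF.
\]
\end{proposition}
\begin{proof}
By \eqref{square}, $H_\pi\geq0$. Let $\Psi$ and $\Xi$ be the primitives of $\pi$ and $2\sqrt{D_F|\pi'|H_\pi}$ that vanish at $0$. Let $(Y,u)$ be a carpet with normal $n$. We may assume $Y\leq\bar F$. The chain rule, justified by mollifying $Y$, gives
\[
\delta_sS+\partial_t\Psi(Y)-D_F\Delta\Psi(Y)\geq H_\pi(Y)+D_F|\pi'(Y)||\nabla Y|^2\geq|\nabla\Xi(Y)|.
\]
Integrating over a period and over $s\in\RR$ yields $\cost(u)-n_t\Psi(\bar F)\geq|n_x|\,\Xi(\bar F)$.
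\end{proof}

\subsection{Limits of the results}

We do not have a closed formula for $\sigma$, and we do not know whether the infimum over carpets can be restricted to travelling waves. For the complete model, we do not know whether $\kappa$ equals the optimal cost of the spatially homogeneous system, since Theorem~\ref{th:asym}(i) allows patterns at the scale of dispersal. The constants $\mathsf i$ and $\mathsf w$ can differ (see \cite{BMS}), and in that case Theorem~\ref{th:asym}(ii) gives only the order of $U_L$. Finally, like \cite{ADPV}, we have left out the Allee effect. Both the concavity of $W$ and Proposition~\ref{pr:inv} depend on this choice.

\section{Conclusion}

The best place to release sterile males depends on which resource is scarce. If it is the total number of males, a large habitat should be treated all at once, in proportion to its carrying capacity. For the simplified model in a homogeneous habitat, this holds exactly at every size, with an explicit schedule and cost. If the scarce resource is the daily production, the habitat should be swept slowly by a band of releases kept as short as possible. This always achieves the optimal order of magnitude. In a homogeneous, convex, centrally symmetric habitat it also achieves the optimal constant: asymptotically, a factory that cannot sustain a barrier across the width of the habitat cannot eliminate the population by any strategy, however long the campaign.

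\appendix
\section{Mathematical properties of the dynamical systems}\label{app}

Let $p_t(x,x')$ be the Neumann heat kernel of $\Omega_L$, and $P_t$ its semigroup. The two-sided Gaussian bounds on the bounded smooth domain $\Omega$ (see \cite{GSC}) give, after rescaling,
\begin{equation}\label{gauss}
\frac{e^{-C|x-x'|^2/t}}{C\min(t,L^2)}\leq p_t(x,x')\leq\frac{C\,e^{-|x-x'|^2/(Ct)}}{\min(t,L^2)},\qquad t>0,
\end{equation}
with $C$ independent of $L$.

\subsection*{Proof of Proposition~\ref{pr:reg}}

The functions $M$ and $F$ are bounded and solve heat equations with bounded right-hand sides, because $0\leq g\leq\nu\nu_EE$. The boundaries $\partial\Omega_L$ are uniformly smooth, so the H\"older bound for $M$ and $F$ follows from parabolic estimates. The derivative $\partial_tE$ is bounded. Subtracting the equations for $E$ at two points gives
\[
|E(t,x)-E(t,x')|\leq C\sup_s|F(s,x)-F(s,x')|+C|K_L(x)-K_L(x')|.
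\]
This proves the first bound.

The second bound is trivial for \eqref{S1}. For \eqref{S2}, it is enough to show that $F\leq CE^a$, $E\leq CM^a$ and $M\leq CF^a$ for some $a>0$. If $F(z)=\theta$, then $F\geq\theta/2$ on $B(z,r)$, where $r=\theta^2/C\leq1$. As $\partial_tE\geq\beta_EF-CE$, this gives $E(z)\geq\theta^3/C$. Likewise, if $E(z)=\theta$, then $E\geq\theta/2$ on $B(z,r)$. Duhamel's formula over a time $r^2/2$ and \eqref{gauss} give $M(z)\geq\theta^5/C$.

For the last inequality, Duhamel's formula and $\partial_tE\leq\beta_EF-dE$ yield
\begin{equation}\label{duh}
M(t,x)\leq C\int_0^\infty\!\!\int_0^\infty e^{-\delta_Ms-ds'}\,\big(P_{D_Ms}F(t-s-s')\big)(x)\,\mathrm ds\,\mathrm ds'.
\end{equation}
Put $f=F(t-s-s',\cdot)$, $q_1=p_{D_Ms}(x,\cdot)$ and $q_2=p_{D_F(s+s')}(x,\cdot)$. Since $g\geq0$, we have $\int q_2f\leq e^{\delta_F(s+s')}F(t,x)$. By \eqref{gauss},
\[
\frac{q_1}{q_2}(x')\leq C\,\frac{s+s'}s\,e^{C|x-x'|^2/s}.
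\]
For $a$ small, the bound $f\leq Cf^a$, H\"older's inequality and \eqref{gauss} then give
\[
\int q_1f\leq C\Big(\int q_2f\Big)^a\Big(\int q_1\Big(\frac{q_1}{q_2}\Big)^{\frac a{1-a}}\Big)^{1-a}\leq C\Big(\frac{s+s'}s\Big)^ae^{a\delta_F(s+s')}F(t,x)^a.
\]
If also $a\delta_F<\min(\delta_M,d)$, inserting this in \eqref{duh} gives $M\leq CF^a$.\qed

\subsection*{Proof of Proposition~\ref{pr:inv}}

We first recall the hair-trigger effect for the uncontrolled system on $\RR^2$, with capacity $1$ and $g=\nu\nu_EE$. Consider a solution with continuous initial data between $0$ and a multiple of $\bar X$, such that $F\not\equiv0$. We claim that it converges to $\bar X$ locally uniformly.

It lies below a spatially constant solution that decreases to $\bar X$. At time $1$ it is positive, so it lies above $(\mathsf E(\epsilon\phi),0,\epsilon\phi)$, or above $\epsilon\phi$ for \eqref{S1}. Here $\phi$ is the first Dirichlet eigenfunction of a large disc, extended by $0$, and $\epsilon$ is small. By \eqref{H}, this function is a stationary subsolution. The solution issued from it increases to a bounded steady state, whose component $F$ is a positive solution of $-D_F\Delta F=\nu\nu_E\mathsf E(F)-\delta_FF$ on $\RR^2$. The only bounded positive solution of this Fisher--KPP equation is $\bar F$ (see \cite{AW}). So the steady state is $\bar X$, and Dini's theorem proves the claim.

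Now fix $\theta>0$. If $|X(z)|\geq\theta$ at $z=(t,x)$, Proposition~\ref{pr:reg} shows that $F(t,x+\cdot)/K_+$ lies above a fixed nonzero continuous function $F_\theta\geq0$ supported in the unit disc. Let $\underline X$ be the uncontrolled solution with data $F=F_\theta$ and the other components zero. Let $\widetilde X$ be the one with data $(K_+/K_-)\bar X$. Choose $\tau\geq2$ such that both are within $\theta/(2K_+)$ of $\bar X$ on $\overline B(\tau\mathbf e_0,1)$.

Suppose that no $\rho$ works with this $\tau$. Take counterexamples with $\rho\to\infty$, and translate them so that $z=0$. Along a subsequence, $K_L$ converges locally uniformly to a constant $k\in[K_-,K_+]$, and $S\to0$ in $L^1_{\rm loc}(\RR^3)$. By Proposition~\ref{pr:reg}, we may also assume that $X$ converges locally uniformly to some $X_\infty$, which satisfies the bounds of that proposition.

Since $g\geq0$ and $F_\infty(0,\cdot)\not\equiv0$, we have $F_\infty>0$ for $t>0$. Hence all components of $X_\infty$ are positive there, and $g$ converges to $\nu\nu_EE_\infty$ in $L^1_{\rm loc}(\{t>0\})$. Thus $X_\infty/k$ solves the uncontrolled system for $t>0$, and it lies between $\underline X$ and $\widetilde X$. This gives $|X_\infty-k\bar X|\leq\theta/2$ on $\overline B(\tau\mathbf e_0,1)$, a contradiction.

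The last assertion follows by taking $u=0$, since $X_L^0\geq K_-\bar X$.\qed

\end{document}
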